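# The exact Bellman function of the Carleson embedding theorem with matrix weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vasyunin and Volberg computed the Bellman function of the dyadic Carleson embedding theorem under a two-sided Carleson condition. We compute it on its whole domain for $d\times d$ matrix weights, for every $d$. The case $d=1$ is their theorem. For $d\ge2$ the answer involves an elliptic integral. As a consequence, the best constant in the Culiuc–Treil embedding theorem is exactly $4d^2$. The best previous lower bound known to us was of order $\log^2d$.

## 1. Introduction

### The problem

Let $\mathcal D$ be the family of dyadic subintervals of $I_0=[0,1)$. A *weight* is an integrable $d\times d$ matrix function $W$ that is positive definite a.e. Scalars may be real or complex. Write
$$W(I)=\int_IW,\qquad \|f\|_W^2=\int_{I_0}\langle Wf,f\rangle,\qquad f_I=W(I)^{-1}\int_IWf .$$
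Given a positive semidefinite matrix measure $\mu$ on $I_0$ and matrices $A_I\ge0$, $I\in\mathcal D$, put
$$S(I)=\mu(I)+\sum_{J\subseteq I}A_J,\qquad \mathcal E=\int_{I_0}\langle d\mu\, f,f\rangle+\sum_{I\in\mathcal D}\langle A_If_I,f_I\rangle .$$
Fix $0\le m<M$. The two-sided Carleson condition is
$$mW(I)\le S(I)\le MW(I)\qquad(I\in\mathcal D).\tag{1}$$
For $x_1^2\le x_2$ and $m\le x_3\le M$, let $\mathbf B_d(x;m,M)$ be the supremum of $\mathcal E$ over all $W,\mu,(A_I),f$ satisfying (1) and
$$\langle W(I_0)f_{I_0},f_{I_0}\rangle=x_1^2,\qquad \|f\|_W^2=x_2,\qquad S(I_0)=x_3W(I_0).\tag{2}$$

### Previous results

**Scalar weights.** Melas [M] found $\mathbf B_1(x;0,1)$. The main theorem of Vasyunin and Volberg [VV] gives $\mathbf B_1(x;m,M)$. Their version for trees covers arbitrary scalar weights. For $m=0$, $M=1$ and $x_3>0$, their formula can be written as
$$\mathbf B_1(x;0,1)=\inf_{0<a\le1/4}\left[\frac{x_2}{2a(1-2a)}-\frac{x_1^2}{2a\,(1-2a(1-x_3))}\right].\tag{3}$$
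The cubic equation in [VV] is the equation for the critical point in (3). Lai [L] extended Melas's result to infinitely refining filtrations. In another direction, Paparizos and Psaromiligkos [PP] recently found the sharp scalar embedding constant for product weights on products of trees.

**Matrix weights.** Let $\mathsf C_d$ be the best constant in $\mathcal E\le \mathsf C_d\|f\|_W^2$ under the condition $S(I)\le W(I)$.

- Culiuc and Treil [CT] proved $\mathsf C_d\le4e^2d^2$. In their notation, $A_I=W(I)\widetilde A_IW(I)$ and $\mu=0$. Allowing $\mu$ does not change the constant (see §3.3).
- Kraus, Moucha and Roth [KMR] improved this to $\mathsf C_d\le4d^2$, which was known to be optimal for $d=1$.
- The best lower bound we know of is $\mathsf C_d\ge c\log^2d$, due to Nazarov, Pisier, Treil and Volberg [NPTV] and to Goldberg [Go]. This is the true order of growth when $W$ is the identity [NPTV].

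### New results

Throughout the paper,
$$n=d-1,\qquad k=2d-2 .$$
For $0<\nu\le\frac12$ set
$$\lambda=\lambda_\nu=\Big(k+\frac1\nu\Big)\Big(k+\frac1{1-\nu}\Big),\qquad \xi_1=(1+k\nu)^{-1/2},$$
$$H(\xi)=\sqrt{\frac{\nu}{1-\nu}}-\int_\xi^{\xi_1}\sqrt{\lambda-\frac{k^2}{1-\eta^2}}\;d\eta,\qquad 0\le\xi\le\xi_1 .$$
When $k=0$, fractions with a factor $k$ in the numerator are read as zero. Lemma 3 shows that $H$ has a unique zero $\xi_0$, and that
$$\theta=H\,(\xi H'-H),\qquad p_\nu(\theta)=\frac{HH'}{\xi}\qquad(\xi_0\le\xi\le\xi_1)\tag{4}$$
defines a function $p_\nu$ on $[0,1]$.

**Theorem 1.** *Let $d\ge1$, $x_1^2\le x_2$ and $m<x_3\le M$. Then*
$$\mathbf B_d(x;m,M)=mx_2+(M-m)\inf_{0<\nu\le1/2}\left[\lambda_\nu\,(x_2-x_1^2)+p_\nu\Big(\frac{x_3-m}{M-m}\Big)\,x_1^2\right].\tag{5}$$
*The right side still bounds $\mathcal E$ if the last condition in (2) is weakened to $\langle S(I_0)f_{I_0},f_{I_0}\rangle\le x_3x_1^2$. On the remaining face $x_3=m$ we have $\mathbf B_d=mx_2$.*

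For $d=1$ we get $H=\sqrt\lambda\,(\xi-1+\nu)$ and $p_\nu(\theta)=\lambda\nu\theta/(1-\nu+\nu\theta)$. With $\nu=2a$, formula (5) for $m=0$, $M=1$ becomes (3).

**Corollary 2.** *If $S(I)\le W(I)$ for all $I\in\mathcal D$, then*
$$\sqrt{\mathcal E}\le\|f\|_W+(2d-1)\,\|f-f_{I_0}\|_W .\tag{6}$$
*This is sharp for all possible values of the two norms. In particular,*
$$\mathsf C_d=4d^2\qquad\text{for every }d\ge1 .$$

The inequality $\mathsf C_d\le4d^2$ is due to [KMR]. What is new for $d\ge2$ is formula (5), the sharp inequality (6), and the lower bound $\mathsf C_d\ge4d^2$. We do not treat the $L^p$ and minimization variants in [VV].

### Sources of the method

The upper bound starts from the resolvent functions of [CT], an idea they credit to Nazarov and [NPTV]. We also use their device of clearing denominators with a determinant. Lemma 4 is a Bernstein-type inequality in the spirit of [KMR]. The main new step is to let the combination of resolvents change along the tree, according to the running maximum of the least eigenvalue of the normalized matrix $S(I)$.

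The lower bound adapts an example from control theory. Systems with widely separated real poles show that the Enns–Glover bound by twice the sum of the Hankel singular values [E, Gl] is tight.

## 2. Preliminaries

### Reduction to $m=0$, $M=1$

Sum (1) over the dyadic subintervals of $I$ of length $2^{-L}$ and let $L\to\infty$. Since $\sum A_J$ converges, this gives $mW(I)\le\mu(I)\le MW(I)$. Hence $d\mu=U\,dt$ with $mW\le U\le MW$ a.e.

The substitution
$$U\mapsto\frac{U-mW}{M-m},\qquad A_I\mapsto\frac{A_I}{M-m}$$
is therefore a bijection onto the configurations with parameters $(0,1)$. It sends $x_3$ to $(x_3-m)/(M-m)$ and $\mathcal E$ to $(\mathcal E-mx_2)/(M-m)$. If $x_3=m$, all the new masses vanish, so $\mathcal E=mx_2$.

From now on $m=0$, $M=1$ and $0<x_3\le1$, and we write $\mathbf B_d(x)$.

### The function $H$

Fix $\nu\in(0,\frac12]$ and put
$$Z=\xi H',\qquad G=Z-H,\qquad \theta=GH,\qquad v=\frac HZ,\qquad \beta=\frac{k\xi^2}{1-\xi^2}.$$
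A dot denotes the operator $\xi\,\partial/\partial\xi$.

**Lemma 3.** *The function $H$ is strictly increasing and has a unique zero $\xi_0$, which lies in $[(1-\nu)\xi_1,\xi_1)$. On $[\xi_0,\xi_1]$ we have $G>0$ and $0\le v\le\nu$, and $\theta$ increases strictly from $0$ to $1$. Moreover,*
$$\dot H=Z,\qquad \dot G=-\frac{\beta^2}Z,\qquad \dot\theta=G^2+\theta-\beta^2v,\qquad \lambda\xi^2=Z^2+k\beta .\tag{7}$$

*Proof.* The radicand $H'^2$ is nonincreasing and equals $(k+1/\nu)/(1-\nu)>0$ at $\xi_1$. So $H$ is strictly increasing and concave. At $\xi=\xi_1$,
$$H^2=\frac\nu{1-\nu},\qquad Z^2=\frac1{\nu(1-\nu)},\qquad G=\frac1H,\qquad v=\nu,\qquad\theta=1,$$
and $\beta=1/\nu$ if $k>0$. The tangent to $H$ at $\xi_1$ vanishes at $(1-\nu)\xi_1$. By concavity, this proves the claim about $\xi_0$.

The identities (7) follow from the definitions and from $H'H''=-k^2\xi/(1-\xi^2)^2$. They show that $G$ is nonincreasing, hence positive. Thus $v=H/(G+H)$ increases on $[\xi_0,\xi_1]$.

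Finally, $\dot\theta/Z=G-H(\beta/Z)^2$. For $k=0$ this is positive. For $k>0$, the function $\beta/Z=k\xi/((1-\xi^2)H')$ increases, so $\dot\theta/Z$ strictly decreases. It vanishes at $\xi_1$, so it is positive on $[\xi_0,\xi_1)$. ∎

We record that
$$p_\nu(\theta)=\frac{HZ}{\xi^2}=\frac{\theta+H^2}{\xi^2},\qquad p_\nu(1)=\frac{1+k\nu}{1-\nu}.\tag{8}$$

## 3. The upper bound

Keep $\nu$ fixed. Define polynomials $C,R$ by $(1+\sqrt r)^k=C(r)+\sqrt r\,R(r)$. For $\xi\in[\xi_0,\xi_1]$ put
$$\phi(r)=\frac{rR(r)}{C(r)},\qquad N(r)=G^2+r+\beta\phi(r),\qquad \pi_\xi(r)=\frac1{\xi^2}\left[r+H^2-\frac{(r-\theta)^2}{N(r)}\right].$$
By (8), $\pi_\xi(\theta)=p_\nu(\theta)$ when $\theta=\theta(\xi)$.

### 3.1. A quadrature inequality

**Lemma 4.** *There are positive numbers $t_j,w_j$, $1\le j\le d$, depending on $\xi$, such that*
$$\frac1{N(r)}=\sum_j\frac{w_j}{r+t_j},\qquad \sum_jw_j=1,\qquad \sum_j\frac{w_j}{t_j}=\frac1{G^2},\qquad\sum_jw_jt_j=G^2+k\beta .\tag{9}$$
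*Every vector polynomial $P(t)=P_nt^n+\dots+P_0$ satisfies*
$$|P_n|^2\le\frac1{\xi^2}\sum_jw_j\frac{|P(t_j)|^2}{(1+t_j)^{2n}} .\tag{10}$$

*Proof.* For $d=1$, take $t_1=G^2$ and $w_1=1$, and use $\xi\le1$.

Let $d\ge2$. Then $C$ is monic of degree $n$, and $R$ has degree $n-1$ and leading coefficient $k$. For $0<u<\pi/2$,
$$C(-\tan^2u)=\frac{\cos ku}{\cos^ku},\qquad \tan u\;R(-\tan^2u)=\frac{\sin ku}{\cos^ku}.$$
So the zeros of $C$ and $R$ are negative, simple and strictly interlacing. Hence
$$\frac{R(r)}{C(r)}=\sum_{l=1}^n\frac{\gamma_l}{r+\alpha_l}\qquad\text{with }\alpha_l,\gamma_l>0 .$$
It follows that $N'>0$ away from the $n$ poles, and that $N$ runs from $-\infty$ to $+\infty$ on each of the $d$ complementary intervals. Also $N>0$ on $[0,\infty)$. Thus $N$ has $d$ simple negative zeros $r_j=-t_j$. They are all the zeros of $Q=CN$, a monic polynomial of degree $d$.

The partial fraction expansion in (9) holds with
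$$w_j=\frac{C(r_j)}{Q'(r_j)}=\frac1{N'(r_j)}>0 .$$
The other identities in (9) follow from $N(0)=G^2$ and from $N(r)=r+G^2+k\beta+O(1/r)$ at infinity.

By Lagrange interpolation, if $\deg F\le n$, then the coefficient of $r^n$ in $F$ is $\sum_jF(r_j)/Q'(r_j)$. Apply this to $P(-r)$ and use Cauchy–Schwarz:
$$|P_n|^2\le\sum_jw_j\frac{|P(t_j)|^2}{(1+t_j)^{2n}}\;\cdot\;\sum_j\frac{(1-r_j)^{2n}}{C(r_j)Q'(r_j)} .$$
We have $(1-r)^{2n}=C^2-rR^2$, and $rR/C=-(G^2+r)/\beta$ at each $r_j$. Therefore
$$\frac{(1-r_j)^{2n}}{C(r_j)}=F(r_j),\qquad\text{where } F=C+\frac{(G^2+r)R}\beta .$$
This $F$ has degree $n$. So the last sum equals its leading coefficient, which is $1+k/\beta=\xi^{-2}$. ∎

Set $\omega_j=\xi^{-2}w_j(t_j+\theta)^2/t_j>0$. From (7), (9) and the identity
$$\frac{r(t+\theta)^2}{t(t+r)}=r+\frac{\theta^2}t-\frac{(r-\theta)^2}{t+r}$$
we obtain
$$\sum_j\omega_j=\frac{(G+H)^2+k\beta}{\xi^2}=\lambda,\qquad \pi_\xi(r)=\sum_j\omega_j\frac r{t_j+r}.\tag{11}$$
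In particular, $\pi_\xi$ is nonnegative, increasing and concave on $[0,1]$.

### 3.2. Monotonicity in the parameter

**Lemma 5.** *If $\xi_0\le\xi\le\xi'\le\xi_1$ and $\theta(\xi')\le r\le1$, then $\pi_{\xi'}(r)\le\pi_\xi(r)$.*

*Proof.* Since $\theta$ increases, it suffices to show that $\dot\pi_\xi(r)\le0$ whenever $\theta(\xi)\le r\le1$. Differentiating, and using $H\dot H=H^2+\theta$, we get
$$\frac{\xi^2}2\,\dot\pi_\xi(r)=(r-\theta)\left[\frac{r-\theta+\dot\theta-N}N+\frac{(r-\theta)\dot N}{2N^2}\right].$$
By (7), $r-\theta+\dot\theta-N=-\beta(\phi+\beta v)$. If $k=0$, this quantity and $\dot N$ both vanish, and we are done.

Let $k\ge2$. Then $\dot\beta=2\beta(1+\beta/k)$ and $G\dot G=-\beta^2(1-v)$. Hence
$$\frac{\xi^2}2\,\dot\pi_\xi(r)=\frac{\beta(r-\theta)}{N^2}\left\{(r-\theta)\Big[\Big(1+\frac\beta k\Big)\phi-\beta(1-v)\Big]-(\phi+\beta v)N\right\}.$$
With $q=(1-\sqrt r)/(1+\sqrt r)\in[0,1]$,
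$$\phi(r)=\sqrt r\,\frac{1-q^k}{1+q^k}\ge\sqrt r\,\frac{1-q}{1+q}=r .$$
So the first term in the braces is at most
$$r\Big(1+\frac\beta k\Big)\phi\le(r+\beta\phi)\phi\le N\phi .$$
The expression in braces is therefore nonpositive. ∎

### 3.3. Induction on the tree

Assume that $S(I)\le W(I)$ for all $I$, that the first two conditions in (2) hold, and that $\langle S(I_0)f_{I_0},f_{I_0}\rangle\le x_3x_1^2$. We prove
$$\mathcal E\le\lambda(x_2-x_1^2)+p_\nu(x_3)\,x_1^2 .\tag{12}$$

**Reduction to finitely many masses.** The map $E_Lf=\sum_{|I|=2^{-L}}f_I\mathbf 1_I$ is the orthogonal projection in $L^2(W)$ onto the step functions of generation $L$. Dyadic step functions are dense in $L^2(W)$, so $E_Lf\to f$.

Replace $\mu$ by $0$. Keep $A_I$ for $|I|>2^{-L}$, replace it by $\mu(I)$ for $|I|=2^{-L}$, and replace it by $0$ for smaller $I$. No $S(I)$ increases. The new value of $\mathcal E$ is
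$$\int\langle UE_Lf,E_Lf\rangle+\sum_{|I|>2^{-L}}\langle A_If_I,f_I\rangle ,$$
which tends to the original value because $U\le W$. So we may assume that $\mu=0$ and that only finitely many $A_I$ are nonzero.

**One step.** Put
$$e_I=W(I)^{1/2}f_I,\qquad \Sigma_I=W(I)^{-1/2}S(I)W(I)^{-1/2}.$$
The spectrum of $\Sigma_I$ lies in $[0,1]$. Let $\tau_I$ be its least eigenvalue. For $t>0$ define
$$\Phi_t(I)=\langle t(t+\Sigma_I)^{-1}e_I,e_I\rangle=\max_z\Big[2\operatorname{Re}\Big\langle\int_IWf,z\Big\rangle-\big\langle(W(I)+t^{-1}S(I))z,z\big\rangle\Big].$$
The maximum is attained at $z=tW(I)^{-1/2}(t+\Sigma_I)^{-1}e_I$. Using this same $z$ for both children $I'$ of $I$ gives
$$\sum_{I'}\Phi_t(I')-\Phi_t(I)\ge \frac{\langle A_Iz,z\rangle}t=\frac{t\,|P(t)|^2}{\det(t+\Sigma_I)^2},\tag{13}$$
where
$$P(t)=A_I^{1/2}W(I)^{-1/2}\operatorname{adj}(t+\Sigma_I)\,e_I$$
and $\operatorname{adj}$ is the adjugate. The polynomial $P$ has degree at most $n$, and $P_n=A_I^{1/2}f_I$.

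Define $\Psi_\xi(I)=\sum_j\omega_j\Phi_{t_j}(I)$. By (11),
$$\Psi_\xi(I)=\lambda|e_I|^2-\langle\pi_\xi(\Sigma_I)e_I,e_I\rangle .$$
If $\tau_I\le\theta(\xi)$, then $\det(t+\Sigma_I)\le(t+\theta)(t+1)^n$. In that case (13) and (10) give
$$\sum_{I'}\Psi_\xi(I')-\Psi_\xi(I)\ge\frac1{\xi^2}\sum_jw_j\frac{|P(t_j)|^2}{(1+t_j)^{2n}}\ge\langle A_If_I,f_I\rangle .\tag{14}$$

**Changing the parameter.** Define $\xi_I\in[\xi_0,\xi_1]$ by
$$\theta(\xi_I)=\max\Big(x_3,\ \max_{J\supseteq I}\tau_J\Big).$$
Then (14) holds with $\xi=\xi_I$. We claim that $\Psi_{\xi_I}(I')\le\Psi_{\xi_{I'}}(I')$ for each child $I'$ of $I$.

This is trivial if $\xi_{I'}=\xi_I$. Otherwise $\xi_{I'}>\xi_I$ and $\theta(\xi_{I'})=\tau_{I'}$. The spectrum of $\Sigma_{I'}$ then lies in $[\theta(\xi_{I'}),1]$, and the claim follows from Lemma 5. Consequently
$$\langle A_If_I,f_I\rangle\le\sum_{I'}\Psi_{\xi_{I'}}(I')-\Psi_{\xi_I}(I).$$

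Sum this over $|I|>2^{-L}$, with $L$ large. Since $\Psi_\xi(I)\le\lambda|e_I|^2$ and $\sum_{|I|=2^{-L}}|e_I|^2=\|E_Lf\|_W^2\le x_2$, we get
$$\mathcal E\le\lambda(x_2-x_1^2)+\langle\pi_{\xi_{I_0}}(\Sigma_{I_0})e_{I_0},e_{I_0}\rangle .$$
If $x_1=0$, the last term vanishes. Otherwise, $\langle\Sigma_{I_0}e_{I_0},e_{I_0}\rangle\le x_3|e_{I_0}|^2$ implies $\tau_{I_0}\le x_3$, so $\theta(\xi_{I_0})=x_3$. The function $\pi_{\xi_{I_0}}$ is concave and increasing, so Jensen's inequality bounds the last term by $\pi_{\xi_{I_0}}(x_3)\,x_1^2=p_\nu(x_3)\,x_1^2$.

This proves (12), and with it the upper bound in Theorem 1.

## 4. Constructing matrix weights from scalar data

The next proposition reduces the lower bound to a scalar problem of Hardy type. Each of the $d-1$ extra dimensions contributes a term $2h'$.

**Proposition 6.** *Let $a$ be a bounded measurable real function on $[1,\infty)$, and let $h$ be a locally absolutely continuous real function there. Suppose that*
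$$h(1)=x_1,\qquad\int_1^\infty h'^2\le x_2-x_1^2,\qquad\int_t^\infty a^2\le\min\Big(x_3,\frac1t\Big)\quad(t\ge1).$$
*Then*
$$\mathbf B_d(x)\ge\int_1^\infty(ah+kh')^2\,dt .$$

*Proof.* Fix $T>1$. Let $K$ be large and put $K_i=K^i$. Index the coordinates of $\mathbb R^d$ by $0,\dots,n$. Define vector functions $b,c$ on $[1,T]$ by
$$b_0=1,\qquad c_0=a,\qquad b_i=\sqrt{2K_i}\,e^{K_it},\qquad c_i=\sqrt{2K_i}\,e^{-K_it}\quad(1\le i\le n).$$
Set
$$\Gamma(t)=\operatorname{diag}(1,x_3e^{2K_1},\dots,x_3e^{2K_n})+\int_1^t\big(bb^{\mathsf T}+K^{-1}\mathrm{Id}\big),$$
$$X(t)=\int_t^Tcc^{\mathsf T},\qquad g(t)=(x_1,0,\dots,0)^{\mathsf T}+\int_1^tb\,h' .$$

**Step 1: two matrix inequalities.** Let $\Lambda(t)=\operatorname{diag}(\sqrt t,e^{K_1t},\dots,e^{K_nt})$. Direct integration gives the following bounds, uniformly on $[1,T]$, for the entries of both $\Lambda^{-1}\Gamma\Lambda^{-1}$ and $\Lambda X\Lambda$:

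- Each diagonal entry is at most $1+T/K$.
- For $1\le i<j$, the $(i,j)$ entry has modulus at most $2\sqrt{K_iK_j}/(K_i+K_j)\le2K^{-1/2}$.
- For $i\ge1$, the $(0,i)$ entry has modulus at most $(1+\sqrt T\|a\|_\infty)\sqrt{2/K}$.

The matrix $\Gamma(1)^{1/2}X(1)\Gamma(1)^{1/2}$ satisfies the same off-diagonal bounds, and its diagonal entries are at most $x_3$. Hence there is $\delta=\delta(K)>0$, tending to $0$ as $K\to\infty$, such that
$$\Gamma\le(1+\delta)\Lambda^2,\qquad X\le(1+\delta)\Lambda^{-2},\qquad X(1)\le(1+\delta)\,x_3\,\Gamma(1)^{-1}.$$
With $\rho=(1+\delta)^{-2}$, it follows that
$$\rho X(t)\le\Gamma(t)^{-1}\quad(1\le t\le T),\qquad\rho X(1)\le x_3\Gamma(1)^{-1}.\tag{15}$$

**Step 2: the dyadic configuration.** Take a partition $1=s_0<\dots<s_L=T$, and put
$$I_l=[0,2^{-l}),\qquad W_l=\Gamma(s_l)^{-1},\qquad g_l=g(s_l).$$
The matrices $D_l=W_l-W_{l+1}$ are positive definite. So there are a weight $W$ and a function $f$, both constant on $I_L$ and on each $I_l\setminus I_{l+1}$, such that
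$$W(I_l)=W_l,\qquad f_{I_l}=g_l\qquad(0\le l\le L).$$
Explicitly, with $\Delta_l=g_{l+1}-g_l$, we take $f=g_l-D_l^{-1}W_{l+1}\Delta_l$ on $I_l\setminus I_{l+1}$ and $f=g_L$ on $I_L$.

Let $\mu=0$, let $A_{I_l}=\rho\int_{s_l}^{s_{l+1}}cc^{\mathsf T}$ for $0\le l<L$, and let all other $A_I$ vanish. By (15), $S(I)\le W(I)$ for every $I$, and $S(I_0)\le x_3W(I_0)$. Also $\langle W(I_0)f_{I_0},f_{I_0}\rangle=x_1^2$.

The martingale differences of $f$ satisfy
$$\|E_{l+1}f-E_lf\|_W^2=\big\langle(W_{l+1}+W_{l+1}D_l^{-1}W_{l+1})\Delta_l,\Delta_l\big\rangle=\big\langle(\Gamma(s_{l+1})-\Gamma(s_l))^{-1}\Delta_l,\Delta_l\big\rangle .$$
For every $z\in\mathbb R^d$, Cauchy–Schwarz gives
$$\langle\Delta_l,z\rangle^2\le\big\langle(\Gamma(s_{l+1})-\Gamma(s_l))z,z\big\rangle\int_{s_l}^{s_{l+1}}h'^2 .$$
Hence $\|E_{l+1}f-E_lf\|_W^2\le\int_{s_l}^{s_{l+1}}h'^2$. By orthogonality, $\|f\|_W^2\le x_2$.

Two adjustments give (2) exactly. First add to $f$ a vector multiple of the Haar function of $I_L$, chosen so that $\|f\|_W^2=x_2$. This changes none of the $f_{I_l}$. Then add $x_3W(I_0)-S(I_0)\ge0$ to $A_{I_0}$. This preserves (1) and does not decrease $\mathcal E$. Therefore
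$$\mathbf B_d(x)\ge\rho\sum_l\int_{s_l}^{s_{l+1}}\langle c(t),g(s_l)\rangle^2\,dt .$$

**Step 3: limits.** Since $g$ is continuous, refining the partition gives $\mathbf B_d(x)\ge\rho\int_1^T\langle c,g\rangle^2$. Now
$$\langle c(t),g(t)\rangle=a(t)h(t)+2\sum_{i=1}^n\int_1^tK_ie^{-K_i(t-s)}h'(s)\,ds .$$
Each integral is a convolution of $h'\mathbf 1_{[1,T]}$ with an approximate identity. So $\langle c,g\rangle\to ah+2nh'=ah+kh'$ in $L^2(1,T)$ as $K\to\infty$, while $\rho\to1$. Letting $T\to\infty$ finishes the proof. ∎

## 5. The lower bound

Let $B(x)$ denote the infimum over $\nu$ of the right side of (12). It remains to prove $\mathbf B_d(x)\ge B(x)$.

For each $\nu$, define $\xi_*\in(\xi_0,\xi_1]$ by $\theta(\xi_*)=x_3$, and put $H_*=H(\xi_*)>0$.

### Case 1: $x_2=x_1^2$

A constant $f$, with the single mass $A_{I_0}=x_3W(I_0)$, gives $\mathcal E=x_3x_1^2$.

As $\nu\to0$, we have $H_*\le H(\xi_1)\to0$, and $\xi_*\to1$ by Lemma 3. By (8), $p_\nu(x_3)\to x_3$. Thus $B(x)\le x_3x_1^2\le\mathbf B_d(x)$.

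### Case 2: $x_1=0<x_2$

Let $t_0=1/x_3$ and $\nu<\frac12$. Put $a=h=0$ on $[1,t_0]$. For $t>t_0$ put
$$a=\frac1t,\qquad h=\varepsilon\,(t^\nu-t_0^\nu),$$
with $\varepsilon>0$ chosen so that $\int h'^2=x_2$. Proposition 6 applies, and
$$ah+kh'=\Big(k+\frac1\nu\Big)h'-\frac{\varepsilon t_0^\nu}t\qquad(t>t_0).$$
As $\nu\uparrow\frac12$ we have $\varepsilon\to0$. Hence
$$\mathbf B_d(x)\ge(k+2)^2x_2=4d^2x_2=\lambda_{1/2}\,x_2\ge B(x).$$
This case and Proposition 6 alone prove $\mathsf C_d\ge4d^2$.

### Case 3: $0<x_1^2<x_2$

By homogeneity we may assume $x_1=1$. Fix $\nu<\frac12$ and let $\bar t=H(\xi_1)/H_*$.

Parametrize $[1,\bar t\,]$ by $t=H(\xi)/H_*$, where $\xi_*\le\xi\le\xi_1$. Then $d/dt$ equals $H_*/Z$ times the dot derivative. Define
$$h=\frac\xi{\xi_*},\quad a=\frac{\beta H_*}Z\quad(1\le t\le\bar t\,),\qquad\qquad h=h(\bar t\,)\Big(\frac t{\bar t}\Big)^\nu,\quad a=\frac1t\quad(t>\bar t\,).$$

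**The condition on $a$.** On $[1,\bar t\,]$ we have $\theta/t=H_*G$. By (7), its $t$-derivative is $-a^2$, and its value at $\bar t$ is $1/\bar t$. Hence
$$\int_t^\infty a^2=\frac\theta t\qquad(t\ge1),$$
where we set $\theta=1$ for $t>\bar t$. This is at most $1/t$, and it equals $x_3$ at $t=1$. So $a$ satisfies the hypothesis of Proposition 6.

**The value of the integral.** Let $y(t)=p_\nu(\theta)h^2/t$. We claim that
$$(ah+kh')^2=\lambda h'^2-y'.\tag{16}$$

On $(1,\bar t\,)$ we have $h'=hH_*/Z$, so $ah+kh'=(k+\beta)h'$. By (8), $y=H_*Z/\xi_*^2$. Using $\dot Z=Z-\beta^2/Z$, the last identity in (7), and $\beta/\xi^2=k+\beta$, we find
$$y'=\frac{Z^2-\beta^2}{\xi^2}\,h'^2=\big(\lambda-(k+\beta)^2\big)h'^2 .$$
On $(\bar t,\infty)$ we have $ah+kh'=(k+1/\nu)h'$. By (8),
$$y'=\frac{(1+k\nu)(2\nu-1)}{\nu^2(1-\nu)}\,h'^2=\Big(\lambda-\Big(k+\frac1\nu\Big)^2\Big)h'^2 .$$
This proves (16).

The function $y$ is continuous, with $y(1)=p_\nu(x_3)$ and $y(\infty)=0$. Therefore
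$$\int_1^\infty(ah+kh')^2=\lambda_\nu V_\nu+p_\nu(x_3),\tag{17}$$
where
$$V_\nu=\int_1^\infty h'^2=\frac{H_*}{\xi_*^2}\left[\int_{\xi_*}^{\xi_1}\frac{d\xi}{H'(\xi)}+\frac{\nu^2\xi_1^2}{(1-2\nu)H(\xi_1)}\right].$$

**The choice of $\nu$.** The functions $H$ and $\theta$ are jointly continuous in $(\nu,\xi)$ and strictly increasing in $\xi$ on the ranges given in Lemma 3. So $\xi_0$, $\xi_*$ and $H_*$ are continuous positive functions of $\nu\in(0,\frac12]$. Hence $V_\nu$ is continuous on $(0,\frac12)$, and $V_\nu\to\infty$ as $\nu\uparrow\frac12$.

The ratio $th'/h$ equals $v\in[0,\nu]$ before $\bar t$ and equals $\nu$ after it. Thus $h\le t^\nu$ and $0\le h'\le\nu t^{\nu-1}$. This gives $V_\nu\le\nu^2/(1-2\nu)$, which tends to $0$ as $\nu\to0$.

So some $\nu\in(0,\frac12)$ satisfies $V_\nu=x_2-1$. For this $\nu$, Proposition 6 and (17) give
$$\mathbf B_d(x)\ge\lambda_\nu(x_2-1)+p_\nu(x_3)\ge B(x).$$
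Theorem 1 is proved. ∎

## 6. Proof of Corollary 2

Take $m=0$ and $M=x_3=1$. The weakened condition in Theorem 1 then holds automatically. Put
$$V=x_2-x_1^2=\|f-f_{I_0}\|_W^2,\qquad \ell=2d-1,\qquad s=\frac\nu{1-\nu}\in(0,1].$$
Then $\lambda_\nu=(\ell+s)(\ell+1/s)$, and $p_\nu(1)=1+\ell s$ by (8). Formula (5) becomes
$$\mathbf B_d(x_1,x_2,1)=\inf_{0<s\le1}\Big[x_2+\ell^2V+\ell\Big(\frac Vs+sx_2\Big)\Big]=\big(\sqrt{x_2}+\ell\sqrt V\big)^2 .$$
This proves (6) and its sharpness. Since $V$ ranges over $[0,x_2]$, we get $\mathsf C_d=(1+\ell)^2=4d^2$. ∎

The examples in Proposition 6 have $\mu=0$, a real step-function weight, and finitely many nonzero $A_I$, all on one branch of the dyadic tree. They are therefore admissible in [CT]. Together with the upper bound of [KMR], they show that $4d^2$ is also the best constant in the Culiuc–Treil theorem over the class of all atomic filtrations.

## References

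[CT] A. Culiuc, S. Treil, *The Carleson embedding theorem with matrix weights*, arXiv:1508.01716.

[E] D. Enns, *Model reduction with balanced realizations: an error bound and a frequency weighted generalization*, Proc. 23rd IEEE Conference on Decision and Control, 1984.

[Gl] K. Glover, *All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds*, Internat. J. Control 39 (1984).

[Go] M. Goldberg, *Asymptotic properties of the vector Carleson embedding theorem*, Proc. Amer. Math. Soc. 130 (2002), 529–531.

[KMR] D. Kraus, A. Moucha, O. Roth, *A sharp Bernstein-type inequality and application to the Carleson embedding theorem with matrix weights*, arXiv:2110.10730.

[L] J. Lai, *The Bellman functions of the Carleson embedding theorem and the Doob's martingale inequality*, arXiv:1411.5408.

[M] A. Melas, *The Bellman functions of dyadic-like maximal operators and related inequalities*, Adv. Math. 192 (2005).

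[NPTV] F. Nazarov, G. Pisier, S. Treil, A. Volberg, *Sharp estimates in vector Carleson imbedding theorem and for vector paraproducts*, J. Reine Angew. Math. 542 (2002).

[PP] M. Paparizos, G. Psaromiligkos, *Weighted Carleson embedding on product of trees in general dimension*, arXiv:2611.29082.

[VV] V. Vasyunin, A. Volberg, *Monge–Ampère equation and Bellman optimization of Carleson embedding theorems*, arXiv:0803.2247.
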